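\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amsmath,amssymb}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}

\title{\bf The q-Hahn process and the non-compact XXZ chain:\\ a proof by telescoping and traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Frassek showed that the Hamiltonian of the non-compact spin $s$ XXZ chain, defined through the q-digamma function of the two-site spin, is conjugate to the Markov generator of a q-Hahn zero range process. We give a short and elementary proof. One telescoping sum shows that the hopping operator commutes with the lowering generator of $U_q(sl_2)$, and transposition gives the same for the raising generator. The eigenvalues are then read off from the diagonal entries by taking a trace. No hypergeometric identity, explicit eigenvector or R-matrix is needed. The proof covers every real $s>0$.
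\end{abstract}

\tableofcontents

\section{Introduction}
Integrable XXZ chains exist for every spin. Their Hamiltonians are sums over bonds,
\begin{equation}\label{eq:H}
 H=\sum_{i=1}^{N-1}\cH_{i,i+1}\,,
\end{equation}
and the quantum inverse scattering method describes the density $\cH$ by its spectrum. On each irreducible component of two neighbouring sites it is given by a digamma function in the rational case \cite{KRS,Faddeev}, and by a q-digamma function in the trigonometric case \cite{Bytsko}.

A particle process is described instead by its rates, that is, by the entries of a Markov matrix
\begin{equation}\label{eq:M}
 M=\sum_{i=1}^{N-1}\cM_{i,i+1}
\end{equation}
in the basis of occupation numbers. The process that concerns us is the q-Hahn zero range process with jumps in both directions \cite{BC}. It goes back to Povolotsky's model \cite{Povolotsky} and contains the multiparticle asymmetric diffusion model (MADM) of Sasamoto and Wadati \cite{SW}.

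The main result of \cite{Frassek19} is that, for non-compact representations, \eqref{eq:H} and \eqref{eq:M} differ by a diagonal similarity transformation. The rational version is discussed in \cite{FGK}. The proof in \cite{Frassek19} adapts Beisert's argument for the rational spin $\frac12$ chain \cite{Beisert} and has two steps. First, $U_q(sl_2)$ invariance is checked through the vanishing of eight families of coefficients. Second, the operator is applied to explicit lowest weight states, and the resulting sums are evaluated with a ${}_3\phi_2$ summation, a ${}_3\phi_2$ transformation and a reflection formula for the q-gamma function. The rates can also be obtained by differentiating the factorised stochastic R-matrix \cite{Frassek22}, see \cite{KMMO} for the two directions of hopping separately and \cite{CFG} for rational chains of higher rank. To reach the digamma formula along that route one needs the entries of the R-matrix as well as its spectral decomposition.

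We keep the two steps of \cite{Beisert,Frassek19} and remove most of the computation from both. The invariance reduces to one telescoping sum. For the eigenvalues nothing has to be summed, because an invariant operator on a multiplicity-free tensor product is determined by its traces on the weight spaces, and these involve only the diagonal entries. The two general devices that we use are known. Commutation with a lowering operator is the consistency property of \cite{CGR}, and reversibility has been used to extend it to full $su(1,1)$ symmetry in \cite{GRS,FJW}. Traces of the harmonic action were computed from its eigenvalues in \cite{SV}, and we use this standard character argument in the opposite direction.

Sections~\ref{sec:chain} and~\ref{sec:process} define the spin chain and the process. Section~\ref{sec:main} states the relation between them and proves it in its subsections. Special cases are treated in Section~\ref{sec:limits}, and Section~\ref{sec:conc} concludes. Appendix~\ref{app:dec} verifies the standard tensor product decomposition that enters the definition of $\cH$.

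\section{The Hamiltonian density of the spin chain}\label{sec:chain}
We use the conventions of \cite{Frassek19}. Let $s>0$ and $0<q<1$.\footnote{In \cite{Frassek19} it is assumed that $2s\in\mathbb N$, which we do not need. All identities below also hold, with the same proofs, for complex $q$ with $0<|q|<1$ and a fixed value of $\log q$. The only property of $q$ that matters is that $[x]\neq0$ for real $x\neq0$.} The q-numbers $[x]=(q^x-q^{-x})/(q-q^{-1})$ obey the addition rule
\begin{equation}\label{eq:add}
 [y+z]=q^{z}[y]+q^{-y}[z]=q^{-z}[y]+q^{y}[z]\,.
\end{equation}
Each site carries the $U_q(sl_2)$ module $D_s$ with basis $\ket m$, $m\ge0$, and
\begin{equation}\label{eq:rep}
 S_+\ket m=[m+2s]\ket{m+1}\,,\qquad S_-\ket m=[m]\ket{m-1}\,,\qquad S_0\ket m=(m+s)\ket m\,.
\end{equation}
On two sites the algebra acts through the co-product
\begin{equation}\label{eq:cop}
 \Delta(S_0)=S_0\otimes1+1\otimes S_0\,,\qquad \Delta(S_\pm)=S_\pm\otimes q^{-S_0}+q^{S_0}\otimes S_\pm\,.
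\end{equation}
We write $\ket{m,m'}=\ket m\otimes\ket{m'}$ and denote by $V_n$ the span of the $n+1$ states with $m+m'=n$.

The decomposition $D_s\otimes D_s=\bigoplus_{j\ge0}D_{2s+j}$ takes the following concrete form, see Appendix~\ref{app:dec}. The kernel of $\Delta(S_-)$ in $V_j$ is spanned by a single state $\ket{\Phi_j}$, and
\begin{equation}\label{eq:basis}
 \Delta(S_+)^{n-j}\ket{\Phi_j}\,,\qquad j=0,\ldots,n\,,
\end{equation}
is a basis of $V_n$. The two-site spin $\mathbb S$ is the operator with eigenvalue $2s+j$ on the state \eqref{eq:basis}. The integrable Hamiltonian density \cite{Bytsko}, normalised as in \cite{Frassek19}, is
\begin{equation}\label{eq:density}
 \cH=\frac{\psi_q(\mathbb S)-\psi_q(2s)}{-q^{4s}\log q}\,.
\end{equation}
Here $\psi_q=\partial_x\log\Gamma_q$ with
\begin{equation}
 \Gamma_q(x)=q^{\frac12x(1-x)}(q^{-1}-q)^{1-x}\frac{(q^2;q^2)_\infty}{(q^{2x};q^2)_\infty}\,,\qquad (z;\gamma)_m=\prod_{i=0}^{m-1}(1-z\gamma^i)\,.
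\end{equation}
The definition gives $\Gamma_q(x+1)=[x]\,\Gamma_q(x)$, so that $\psi_q(x+1)-\psi_q(x)=\partial_x\log[x]$. The eigenvalue $\lambda_j$ of $\cH$ on $D_{2s+j}$ is therefore the finite sum
\begin{equation}\label{eq:lambda}
 \lambda_j=\frac1\kappa\sum_{i=0}^{j-1}\frac{q^{2s+i}+q^{-2s-i}}{[2s+i]}\,,\qquad \kappa=q^{4s}(q^{-1}-q)\,.
\end{equation}

\section{The Markov generator of the q-Hahn process}\label{sec:process}
The process depends on two parameters $0<\gamma,\mu<1$. From a site holding $m$ particles, a group of $k$ particles jumps to the right at rate $\beta_+(m,k)$ and to the left at rate $\beta_-(m,k)$, where $1\le k\le m$ and
\begin{equation}\label{eq:rates}
 \beta_-(m,k)=\frac{1}{\mu(1-\gamma^k)}\frac{(\gamma;\gamma)_m(\mu;\gamma)_{m-k}}{(\gamma;\gamma)_{m-k}(\mu;\gamma)_m}\,,\qquad \beta_+(m,k)=\mu^k\beta_-(m,k)\,.
\end{equation}
These are the rates of \cite{BC}, with the two directions weighted as in \cite{Frassek19}. The local Markov matrix acts by
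\begin{equation}\label{eq:localM}
\begin{split}
 \cM\ket{m,m'}={}&\sum_{k=1}^{m}\beta_+(m,k)\big(\ket{m,m'}-\ket{m-k,m'+k}\big)\\
 &+\sum_{k=1}^{m'}\beta_-(m',k)\big(\ket{m,m'}-\ket{m+k,m'-k}\big)\,.
\end{split}
\end{equation}
We also introduce
\begin{equation}\label{eq:alpha}
 \alpha_+(m)=\sum_{i=0}^{m-1}\frac{\gamma^i}{1-\mu\gamma^i}\,,\qquad \alpha_-(m)=\frac1\mu\sum_{i=0}^{m-1}\frac1{1-\mu\gamma^i}\,.
\end{equation}
These are known to be the total rates,
\begin{equation}\label{eq:sumrule}
 \sum_{k=1}^m\beta_\pm(m,k)=\alpha_\pm(m)\,.
\end{equation}
We do not assume \eqref{eq:sumrule}. It will follow from the invariance in Section~\ref{sec:stoch}.

\section{Identification of the process with the spin chain}\label{sec:main}
Put $\gamma=q^2$ and $\mu=q^{4s}$. Substituting $1-q^{2x}=q^x(q^{-1}-q)[x]$ in \eqref{eq:rates} and \eqref{eq:alpha} gives
\begin{equation}\label{eq:rho}
 \beta_\pm(m,k)=q^{\pm2ks}\rho(m,k)\,,\qquad \rho(m,k)=\frac1{\kappa\,[k]}\prod_{i=m-k+1}^m\frac{[i]}{[i+2s-1]}\,,
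\end{equation}
and $\alpha_\pm(m)=A_\pm(m)/\kappa$ with
\begin{equation}\label{eq:A}
 A_\pm(m)=\sum_{i=0}^{m-1}\frac{q^{\pm(2s+i)}}{[2s+i]}\,.
\end{equation}

The theorem of \cite{Frassek19} consists of two statements. \emph{The Hamiltonian density \eqref{eq:density} acts on occupation numbers as}
\begin{equation}\label{eq:main}
\begin{split}
 \cH\ket{m,m'}=\big(\alpha_+(m)+\alpha_-(m')\big)\ket{m,m'}&-\sum_{k=1}^m\rho(m,k)\ket{m-k,m'+k}\\
 &-\sum_{k=1}^{m'}\rho(m',k)\ket{m+k,m'-k}\,.
\end{split}
\end{equation}
\emph{The Markov matrix \eqref{eq:M} and the Hamiltonian \eqref{eq:H} are related, bond by bond, by}
\begin{equation}\label{eq:sim}
 M=G\,H\,G^{-1}\,,\qquad G=q^{2s\sum_{i=1}^N i\,S_0^{[i]}}\,,
\end{equation}
\emph{where $S_0^{[i]}$ acts on site $i$.}

For the proof, let $h$ be $\kappa$ times the operator defined by the right-hand side of \eqref{eq:main}. We have to show that $h=\kappa\cH$. Define one-site shift operators by $a\ket0=0$ and
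\begin{equation}\label{eq:ab}
 a\ket m=\frac{[m]}{[m+2s-1]}\ket{m-1}\quad(m\ge1)\,,\qquad b\ket m=\ket{m+1}\,,
\end{equation}
so that
\begin{equation}\label{eq:Sab}
 S_-=[S_0+s]\,a\,,\qquad S_+=b\,[S_0+s]\,.
\end{equation}
The product in \eqref{eq:rho} is the coefficient produced by $a^k$. Regarding $A_\pm$ as diagonal operators, we thus have
\begin{equation}\label{eq:h}
 h=h_++h_-\,,\qquad h_+=A_+\otimes1-\sum_{k\ge1}\frac{a^k\otimes b^k}{[k]}\,,\qquad h_-=1\otimes A_--\sum_{k\ge1}\frac{b^k\otimes a^k}{[k]}\,.
\end{equation}
The sums are finite on every state, and $h_\pm$ preserve each $V_n$.

\subsection{Invariance under $U_q(sl_2)$}\label{sec:inv}
We begin with the commutator of $\Delta(S_-)$ and $h_+$. Fix a state $\ket{m,m'}$, put $x=m+2s-1$, and set
\begin{equation}
 w_k=q^{m-m'+s-k}\;a^k\ket m\otimes\ket{m'+k-1}\,,\qquad k\ge1\,.
\end{equation}
Note that $w_k=0$ for $k>m$. By \eqref{eq:Sab} we have $S_-a^k\ket m=[x-k]\,a^{k+1}\ket m$ for all $k\ge0$. The addition rule \eqref{eq:add} then gives, for the two terms of $\Delta(S_-)$,
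\begin{align}
 \big[q^{S_0}\otimes S_-,\,a^k\otimes b^k\big]\ket{m,m'}&=q^{m+s}\big(q^{-k}[m'+k]-[m']\big)\,a^k\ket m\otimes\ket{m'+k-1}=[k]\,w_k\,,\\
 \big[S_-\otimes q^{-S_0},\,a^k\otimes b^k\big]\ket{m,m'}&=q^{-m'-s}\big(q^{-k}[x-k]-[x]\big)\,a^{k+1}\ket m\otimes\ket{m'+k}=-[k]\,w_{k+1}\,.
\end{align}
For $m\ge1$ we have $A_+(m)-A_+(m-1)=q^x/[x]$, and hence
\begin{equation}
 \big[\Delta(S_-),\,A_+\otimes1\big]\ket{m,m'}=q^{x-m'-s}\,a\ket m\otimes\ket{m'}=w_1\,.
\end{equation}
For $m=0$ this holds as well, since all terms vanish. The commutator therefore telescopes:
\begin{equation}\label{eq:tele}
 \big[\Delta(S_-),h_+\big]\ket{m,m'}=w_1-\sum_{k\ge1}(w_k-w_{k+1})=0\,.
\end{equation}

The remaining commutators follow by symmetry. The computation above is equally valid with $q^{-1}$ in place of $q$. This replacement does not change the q-numbers, $a$, $b$ or the operators \eqref{eq:rep}, and it turns $A_+$ into $A_-$. If we also exchange the two sites, $\Delta(S_-)$ returns to itself and $h_+$ becomes $h_-$. Thus $[\Delta(S_-),h_-]=0$, and $h$ commutes with $\Delta(S_-)$.

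Next, give $D_s$ the non-degenerate symmetric bilinear form in which the states $\ket m$ are orthogonal and
\begin{equation}
 \big(\ket m,\ket m\big)=\prod_{i=1}^m\frac{[i]}{[i+2s-1]}\,,
\end{equation}
and use the product form on two sites. Diagonal operators are symmetric for this form, and $a^t=b$ by \eqref{eq:ab}. So \eqref{eq:h} shows that $h^t=h$, while \eqref{eq:Sab} and \eqref{eq:cop} show that $\Delta(S_-)^t=\Delta(S_+)$. Transposing $[\Delta(S_-),h]=0$, we arrive at
\begin{equation}\label{eq:inv}
 [\Delta(S_\pm),h]=0\,.
\end{equation}

\subsection{Eigenvalues from the trace}\label{sec:trace}
By \eqref{eq:inv}, $h$ preserves the one-dimensional kernel of $\Delta(S_-)$ in $V_j$, so $h\ket{\Phi_j}=\varepsilon_j\ket{\Phi_j}$ for some number $\varepsilon_j$. Since $h$ commutes with $\Delta(S_+)$, it has the same eigenvalue on all states $\Delta(S_+)^{n-j}\ket{\Phi_j}$.

Now compute the trace of $h$ on $V_n$ in the basis \eqref{eq:basis} and in the basis $\ket{m,n-m}$. The hopping terms have no diagonal entries, so
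\begin{equation}\label{eq:trace}
 \sum_{j=0}^n\varepsilon_j=\tr_{V_n}h=\sum_{m=0}^n\big(A_+(m)+A_-(n-m)\big)=\sum_{j=0}^n\big(A_+(j)+A_-(j)\big)\,.
\end{equation}
This holds for every $n\ge0$. Taking differences in $n$ and comparing \eqref{eq:A} with \eqref{eq:lambda}, we get
\begin{equation}
 \varepsilon_j=A_+(j)+A_-(j)=\kappa\lambda_j\,.
\end{equation}
Hence $h$ and $\kappa\cH$ agree on the basis \eqref{eq:basis}, which proves \eqref{eq:main}.

\subsection{The similarity transformation}\label{sec:stoch}
To pass from \eqref{eq:main} to \eqref{eq:sim} we need the total rates \eqref{eq:sumrule}. Consider the linear functional $\omega\ket{m,m'}=q^{2sm'}$. By \eqref{eq:add},
\begin{equation}
 \omega\,\Delta(S_-)\ket{m,m'}=q^{2sm'-s}\big(q^{-m'}[m]+q^m[m']\big)=q^{-s}[m+m']\;\omega\ket{m,m'}\,.
\end{equation}
For $v\in V_n$, the invariance \eqref{eq:inv} therefore gives $q^{-s}[n]\,\omega\,hv=\omega\,h\,\Delta(S_-)v$. Since $h$ vanishes on $V_0$, induction on $n$ yields $\omega\,h=0$. Evaluated on $\ket{m,0}$ and on $\ket{0,m}$, this says that $\alpha_\pm(m)=\sum_{k=1}^mq^{\pm2ks}\rho(m,k)$, which is \eqref{eq:sumrule}.

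Thus \eqref{eq:localM} and \eqref{eq:main} have the same diagonal. Conjugation by $G$ leaves the diagonal unchanged and multiplies an entry that moves $k$ particles one step to the right or left by $q^{2ks}$ or $q^{-2ks}$, respectively. By \eqref{eq:rho} this turns $\rho$ into $\beta_\pm$. So $\cM_{i,i+1}=G\,\cH_{i,i+1}G^{-1}$, and \eqref{eq:sim} is proved.

For a closed chain the same count shows that the additional bond $\cM_{N,1}$ is the conjugate by $G$ of the twisted density $q^{2sNS_0^{[1]}}\cH_{N,1}\,q^{-2sNS_0^{[1]}}$.

\section{Special and limiting cases}\label{sec:limits}
\paragraph{Spin $\frac12$.}
Here $\mu=\gamma$, the operator $a$ is the plain downward shift, and the bilinear form is the standard one. The rates $\beta_\pm(m,k)=q^{\pm k}/(\kappa[k])$ do not depend on $m$ and are those of the MADM \cite{SW}.

\paragraph{Rational case.}
The operator \eqref{eq:h} makes sense at $q=1$, where $[x]=x$. Sections~\ref{sec:inv} and~\ref{sec:trace} and Appendix~\ref{app:dec} apply without change and give
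\begin{equation}
 h=2\big(\psi(\mathbb S)-\psi(2s)\big)\,,
\end{equation}
with $\psi$ the ordinary digamma function. This is the harmonic action of \cite{Beisert} for $s=\frac12$ and of \cite{FGK} for general $s$.

\paragraph{Hopping in one direction.}
Each of $h_\pm$ commutes with $\Delta(S_-)$, which maps $V_j$ onto $V_{j-1}$ with kernel spanned by $\ket{\Phi_j}$. So $\ket{\Phi_j}$ is an eigenvector of $h_\pm$ with eigenvalue
\begin{equation}
 \tr_{V_j}h_\pm-\tr_{V_{j-1}}h_\pm=A_\pm(j)\,.
\end{equation}
Written in components, these two eigenvalue equations are the two basic hypergeometric summations on which the proof in \cite{Frassek19} rests. Here they are consequences of \eqref{eq:tele}.

\section{Conclusion}\label{sec:conc}
We have derived the action \eqref{eq:main} of the non-compact XXZ Hamiltonian density and its relation \eqref{eq:sim} to the q-Hahn process from the addition rule for q-numbers and linear algebra. The trace identity \eqref{eq:trace} also explains why the q-digamma function occurs both in the total rates and in the spectrum: once the operator is invariant, its diagonal determines its eigenvalues.

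The trace argument needs only that the tensor product is multiplicity-free and that each new weight space contains one new component. It would be interesting to see whether a version of it gives an equally short treatment of the multispecies processes of \cite{KMMO,CFG}.

\appendix
\section{The tensor product decomposition}\label{app:dec}
For completeness we recall the standard proof of the facts stated around \eqref{eq:basis}. It uses that $C=[S_0][S_0-1]-S_+S_-$ is central in $U_q(sl_2)$.

Since $\dim V_j>\dim V_{j-1}$, where $V_{-1}=0$, there is a non-zero $\ket{\Phi_j}\in V_j$ annihilated by $\Delta(S_-)$. Any such vector is an eigenvector of $\Delta(C)$ with eigenvalue $c_j=[2s+j][2s+j-1]$. These numbers are distinct, because
\begin{equation}
 c_i-c_j=[i-j]\,[4s+i+j-1]\,.
\end{equation}
The operator $\Delta(S_+)$ is injective on $V_n$. Indeed, if $m$ is the largest occupation of the first site that occurs in a non-zero $v\in V_n$, then $\ket{m+1,n-m}$ occurs in $\Delta(S_+)v$ with non-zero coefficient. The $n+1$ states \eqref{eq:basis} are therefore non-zero eigenvectors of $\Delta(C)$ with the distinct eigenvalues $c_0,\ldots,c_n$, and so they form a basis of $V_n$. In particular the eigenvalue $c_n$ is simple on $V_n$, so $\ket{\Phi_n}$ is unique up to a factor, and $\Delta(C)=[\mathbb S][\mathbb S-1]$.

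\end{document}
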